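\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmprec}{Main Theorem (precise version)}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\BFP}{\underline{\mathit{FP}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\codim}{codim}

\title{Abels's groups via rational flags}
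\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Stefan Witzel's theorem on the classical and the Bredon-finiteness lengths of generalized Abels groups over $\Z[1/p]$. It applies to every prime, including $2$.

\noindent
Instead of horospheres in Bruhat--Tits buildings we use a complex of flags of rational subspaces. It is highly connected because a rational vector space is not a finite union of hyperplanes.
\end{abstract}

Abels's group of size $n+1$ consists of the upper triangular matrices in $\GL_{n+1}(\Z[1/p])$ whose first and last diagonal entries equal $1$. It originates in \cite{abels79}, and Abels and Brown showed that it is of type $F_{n-1}$ without being of type $\FP_n$ \cite{abebro87,brown87}. Witzel \cite{witzel13} placed it in a larger family of groups, whose members behave differently with respect to free actions and to proper actions.

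Here \emph{type $F_k$} means that the group has an Eilenberg--Mac\,Lane complex with finite $k$-skeleton, and \emph{type $\FP_k$} means that its trivial module $\Z$ has a projective resolution that is finitely generated up to degree $k$. Every group is of type $F_0$. Both $F_1$ and $\FP_1$ amount to finite generation, and for $k\ge 2$ type $F_k$ amounts to type $\FP_k$ together with finite presentability. The counterpart for proper actions is \emph{type $\BFP_k$}. It asks for the same kind of resolution of the constant module $\Z$ over the category of orbits with finite stabilizers. The suprema of the $k$ for which a group is of type $\FP_k$ and of type $\BFP_k$ are its \emph{classical finiteness length} and its \emph{Bredon-finiteness length}. For odd primes the following is the result of \cite{witzel13}.

\begin{mainthm}
Given integers $1\le m\le n$, one can find a solvable algebraic group $\bG$ such that, whatever the prime $p$, the classical finiteness length of $\bG(\Z[1/p])$ is $n-1$ and its Bredon-finiteness length is $m-1$.
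\end{mainthm}

Witzel's proof rests on the connectivity of horospheres in euclidean buildings, due to Bux and Wortman \cite{buxwor11}, which in turn uses Schulz's theorem on hemisphere complexes \cite{schulz13}. Schesler \cite{schesler22} later determined the classical finiteness length for a much larger class of triangular groups, by Morse theory on euclidean buildings and for $p\ge 2^{n-1}$. The proof below needs no euclidean buildings. Beyond textbook facts it quotes two results about arbitrary groups: Brown's criterion, and the description of type $\BFP_k$ by centralizers. It also covers the prime $2$, which is left open in \cite{witzel13}.

Several ingredients are borrowed. Building a solvable group from subgroups that contain a contracting element is the method of Abels and Holz \cite{abehol93}; Santos Rego \cite{rego19} applies it to finite presentability of Abels's groups over general rings. For cocompact actions, the related idea of studying kernels of characters through cell stabilizers is familiar from $\Sigma$-theory, see \cite{mmv98}. The connectivity of our complex is a special case of results of Abels and Abramenko \cite{abeabr93,abramenko96}, and we include the short proof that is available over an infinite field. Our upper bound is a form of the tameness obstruction of Bieri--Strebel and \AA berg \cite{aberg86}. As in \cite{schesler22}, it starts from a sphere of flags opposite a fixed flag. Bredon-finiteness lengths of solvable groups are computed through centralizers in \cite{kmn11}. What seems to be new is to let the group act, non-cocompactly, on the complex over $\Q$, and to compare it there with the full triangular group by using Brown's criterion in both directions.

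Section~\ref{sec:precise} states the theorem in full and records the two quoted results. Section~\ref{sec:flags} introduces the complex. In Section~\ref{sec:classical} we compute the classical finiteness length of the groups and of certain block subgroups. Section~\ref{sec:bredon} recognizes these subgroups as centralizers and deduces the Bredon-finiteness length.

\section{Precise statement}
\label{sec:precise}

The definitions in this section are those of \cite[Section~1]{witzel13}. Let $n\ge 1$ and $I=\{1,\ldots,n+1\}$. For $w\in\Q^I$ and $J\subseteq I$ we abbreviate $w(J)=\sum_{i\in J}w_i$. Let $v^1,v^2\in\Z^I$ be nonzero vectors with weakly decreasing entries such that $v^1(I)>0\ge v^2(I)$. They determine the algebraic group
\[
\bG_{v^1,v^2}(A)=\Big\{g\in\GL_{n+1}(A)\text{ upper triangular}\ \Big|\ \prod_i g_{ii}^{v^1_i}=\prod_i g_{ii}^{v^2_i}=1\Big\}
\]
and the vector
\[
v=v^2-\frac{v^2(I)}{v^1(I)}\,v^1 .
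\]
The entries of $v$ are weakly decreasing and $v(I)=0$. We assume that $v\ne0$; see the remark below.

A partition $\{J^+,J^-\}$ of $I$ is \emph{elementary admissible} if $v^1(J^-)$ and $v^2(J^-)$ are even, and so is $\{I\}$. The \emph{admissible} partitions are the coarsest common refinements of families of elementary admissible ones. A partition $\cI$ of $I$ is a \emph{partition of $v$} if $v(J)=0$ for all blocks $J\in\cI$. In that case a block is \emph{essential} if $v$ does not vanish identically on it. We put
\[
\ed(\cI)=\sum_{J\text{ essential}}(|J|-1)
\quad\text{and}\quad
m=\min\{\ed(\cI)\mid \cI\text{ an admissible partition of }v\}.
\]
Since $\ed(\{I\})=n$ and essential blocks have at least two elements, $1\le m\le n$.

\begin{mainthmprec}
Let $p$ be any prime and $\Gamma=\bG_{v^1,v^2}(\Z[1/p])$.
\begin{enumerate}
\item The group $\Gamma$ is of type $F_{n-1}$ and not of type $\FP_n$.
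\item The group $\Gamma$ is of type $\BFP_{m-1}$ and not of type $\BFP_m$.
\end{enumerate}
\end{mainthmprec}

\begin{rem}
The assumption $v\neq0$ is implicit in \cite{witzel13}, where $m\ge1$ is asserted, and it is necessary. If $v=0$, then $v^2$ is a negative multiple of $v^1$, so both are constant. Then $\Gamma$ contains $\diag(p^n,p^{n-2},\ldots,p^{-n})$ and is of type $F_\infty$ by the proof of Lemma~\ref{lem:contraction}.
\end{rem}

\begin{exmpl}[{\cite[Examples~1.1, 1.2]{witzel13}}]
Abels's group belongs to $v^1=(1,0,\ldots,0)$ and $v^2=(0,\ldots,0,-1)$. To obtain the theorem of the introduction, take $v^1=(2,\ldots,2)$ and $v^2=(1,\ldots,1,0,\ldots,0,-k)$ with $k$ ones, $1\le k\le n$. Then $v=v^2$. In any partition of $v$ the set $J^+=\{1,\ldots,k,n+1\}$ lies within a single block, and separating $J^+$ from its complement is admissible. Hence $m=k$.
\end{exmpl}

The proof runs as follows. Both $\Gamma$ and the group $B$ of all upper triangular matrices in $\GL_{n+1}(\Z[1/p])$ act on the complex $Y$ of flags in $\Q^{n+1}$ that are transversal to the standard flag. This complex is $(n-2)$-connected. Both actions have stabilizers of type $F_\infty$, and a single filtration of $Y$ is cocompact for both. Brown's criterion then transfers type $F_{n-1}$ from $B$ to $\Gamma$. Type $\FP_n$ fails because $B$ contains a diagonal matrix that increases the denominators of all superdiagonal entries at once, while $\Gamma$ does not. Centralizers of finite subgroups are treated by the same argument, with $Y$ replaced by a join of smaller such complexes.

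We now state the quoted results. By a \emph{cocompact filtration} of a $G$-CW complex $X$ we mean a directed family of $G$-invariant subcomplexes $X_\lambda$ that cover $X$, share a base point, and each have finitely many orbits of cells. A directed system of groups is \emph{essentially trivial} if each of its members maps trivially to some later one.

\begin{thm}[Brown's criterion {\cite[Theorems~2.2, 3.2]{brown87}}]
\label{thm:brown}
Let $k\ge1$. Let $X$ be a $(k-1)$-connected $G$-CW complex with cell stabilizers of type $F_\infty$, and let $(X_\lambda)$ be a cocompact filtration.
\begin{enumerate}
\item $G$ is of type $\FP_k$ if and only if $(\tilde H_i(X_\lambda))_\lambda$ is essentially trivial for all $i<k$.
\item If $k\ge2$ and $G$ is finitely generated, then $G$ is finitely presented if and only if $(\pi_1(X_\lambda))_\lambda$ is essentially trivial.
\end{enumerate}
In particular, whether $G$ is of type $F_k$ depends only on the filtered space.
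\end{thm}

\begin{thm}[{\cite[Section~3]{kmn09}, see \cite[Theorem~1.1]{kmn11}}]
\label{thm:centralizers}
A group is of type $\BFP_k$ if and only if its finite subgroups fall into finitely many conjugacy classes and all have centralizers of type $\FP_k$.
\end{thm}

We freely use the following standard facts, see \cite[Chapters~7, 8]{geoghegan08}. Types $F_k$ and $\FP_k$ pass to subgroups and overgroups of finite index. Type $F_\infty$ is preserved by group extensions and by ascending HNN extensions, and it holds for finitely generated nilpotent groups.

\section{Flags}
\label{sec:flags}

Let $V$ be a rational vector space with an ordered basis $e_1,\ldots,e_r$, where $r\ge2$, and put $V_c=\langle e_1,\ldots,e_c\rangle$. A subspace $W$ of codimension $c$ is \emph{transversal} if $V=W\oplus V_c$. Let $Y(V)$ be the simplicial complex of chains of transversal subspaces other than $0$ and $V$. It has dimension $r-2$, and the invertible upper triangular matrices act on it. The subspaces $\langle e_{c+1},\ldots,e_r\rangle$ with $0<c<r$ form the \emph{standard simplex}, which is fixed by the diagonal matrices.

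\begin{lem}
\label{lem:transitive}
Every simplex of $Y(V)$ is the image of a face of the standard simplex under an upper unitriangular matrix.
\end{lem}

\begin{proof}
Add $V$ to the given chain. For $1\le i\le r$ let $W$ be its smallest member of codimension less than $i$. Then $W+V_{i-1}=V$, so $W$ contains a vector $f_i\in e_i+V_{i-1}$. The map $e_i\mapsto f_i$ is unitriangular. A member of the chain of codimension $c$ contains $f_{c+1},\ldots,f_r$ and is therefore spanned by them.
\end{proof}

The reason for working over $\Q$ is the following.

\begin{obs}
\label{obs:generic}
Given finitely many transversal subspaces $W\ne V$, there is a line $L$ such that each $W+L$ is transversal of dimension $\dim W+1$.
\end{obs}

Indeed, any line that lies in none of the hyperplanes $W\oplus V_{\codim W-1}$ will do.

\begin{prop}
\label{prop:connected}
The complex $Y(V)$ contains an $(r-2)$-sphere as a subcomplex and is $(r-3)$-connected.
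\end{prop}

\begin{proof}
Use Observation~\ref{obs:generic} to choose lines $L_1,\ldots,L_r$ one after the other so that any $j$ of them span a transversal subspace of dimension $j$. The spans with $0<j<r$ form the barycentric subdivision of the boundary of an $(r-1)$-simplex.

We prove connectivity by induction on $r$. For $r=2$ the claim is that $Y(V)\ne\emptyset$. Let $r\ge3$, and let $Y'$ be the full subcomplex on the vertices that are not hyperplanes. If $P$ is a transversal hyperplane, then the isomorphism $P\to V/V_1$ identifies the link of $P$ with $Y(V/V_1)$, which is $(r-4)$-connected. No two hyperplanes are adjacent, so $Y(V)$ arises from $Y'$ by coning off these links. Hence the pair $(Y(V),Y')$ is $(r-3)$-connected.

A map $S^k\to Y(V)$ with $k\le r-3$ can thus be homotoped into a finite full subcomplex $Z$ of $Y'$. Apply Observation~\ref{obs:generic} to $0$ and the vertices $W$ of $Z$. Since these have codimension at least $2$, both $L$ and all the $W+L$ are vertices of $Y(V)$. Comparable maps of posets are homotopic, so the inclusions $W\subseteq W+L\supseteq L$ contract $Z$ within $Y(V)$.
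\end{proof}

\section{Classical finiteness properties}
\label{sec:classical}

Put $R=\Z[1/p]$. Let $T$ be the group of diagonal matrices in $\GL_{n+1}(R)$ and let $D=T\cap\Gamma$. Both are finitely generated abelian. For a partition $\cI$ of $I$ and a subring $A\subseteq\Q$, let $U_\cI(A)$ be the group of upper unitriangular matrices over $A$ whose $(i,j)$-entry vanishes whenever $i$ and $j$ lie in different blocks. We study the groups
\[
\Gamma_\cI=U_\cI(R)\rtimes D\quad\le\quad B_\cI=U_\cI(R)\rtimes T .
\]
The trivial partition gives $\Gamma_{\{I\}}=\Gamma$.

\begin{lem}
\label{lem:contraction}
The group $B_\cI$ is of type $F_\infty$. If $\cI$ is not a partition of $v$, then $\Gamma_\cI$ is of type $F_\infty$ as well.
\end{lem}

\begin{proof}
We first find an element $t=\diag(p^{a_i})$ of the group in question such that $a$ is strictly decreasing on each block. For $B_\cI$ take $a_i=-i$. For $\Gamma_\cI$ start with the same vector and choose a block $J$ with $v(J)\ne0$. Add a rational multiple of the indicator vector of $J$ to arrange $a\cdot v=0$. Then add a rational multiple of $(1,\ldots,1)$ to arrange $a\cdot v^1=0$; this is possible and preserves $a\cdot v=0$ because $v^1(I)\ne0=v(I)$. Finally multiply by a positive integer to clear denominators. Now $a\cdot v^1=a\cdot v^2=0$, so $t\in D$.

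We may assume that $U_\cI(R)\ne1$. Conjugation by $t$ multiplies the off-diagonal entries of elements of $U_\cI(R)$ by positive powers of $p$. Thus it maps $U_\cI(\Z)$ into itself, and $U_\cI(R)=\bigcup_{k\ge0}t^{-k}U_\cI(\Z)t^k$. So $U_\cI(R)\rtimes\langle t\rangle$ is an ascending HNN extension of the finitely generated nilpotent group $U_\cI(\Z)$. It is normal in our group, with finitely generated abelian quotient.
\end{proof}

To pass between $R$ and $\Q$, we put $\delta_M=\diag(M,M^2,\ldots,M^{n+1})$ for a positive integer $M$ and write $G^{(M)}=\delta_MG\delta_M^{-1}$ for a matrix group $G$. Thus
\[
U_\cI(A)^{(M)}=\{u\in U_\cI(\Q)\mid M^{j-i}u_{ij}\in A\text{ for all }i<j\}.
\]
These groups increase with $M$, ordered by divisibility, and their union is $U_\cI(\Q)$. Since $R$ has finite index in $M^{-k}R$, comparing one superdiagonal at a time shows that $U_\cI(R)$ has finite index in $U_\cI(R)^{(M)}$. As $\delta_M$ centralizes $T$, this gives:

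\begin{obs}
\label{obs:index}
If $G$ is $B_\cI$ or $\Gamma_\cI$, then $G$ is a subgroup of finite index in $G^{(M)}$.
\end{obs}

For the rest of the section let $\cI$ be a partition of $v$ and let $d=\ed(\cI)\ge1$. On an essential block, $v$ is weakly decreasing and not constant, with average zero. Therefore
\begin{equation}
\label{eq:positive}
v(J')>0\quad\text{for every proper nonempty initial segment $J'$ of an essential block.}
\end{equation}

Let $Y$ be the join of the complexes $Y(\Q^J)$, where $J$ runs over the essential blocks, and let $\sigma$ be the join of their standard simplices. Then $\dim Y=d-1$. By Proposition~\ref{prop:connected}, $Y$ is $(d-2)$-connected and contains a $(d-1)$-sphere. The group $U_\cI(\Q)$ acts on $Y$, and so do the invertible rational diagonal matrices, which fix $\sigma$. Let $Y_M$ be the union of the closed simplices $u\sigma$ with $u\in U_\cI(R)^{(M)}$. These subcomplexes form a directed family, and they cover $Y$ by Lemma~\ref{lem:transitive}.

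\begin{lem}
\label{lem:action}
Let $G$ be $B_\cI$ or $\Gamma_\cI$. Then $(Y_M)$ is a cocompact filtration for $G$, and the stabilizer in $G$ of every nonempty simplex of $Y$ is of type $F_\infty$.
\end{lem}

\begin{proof}
We have $Y_M=G^{(M)}\sigma$, so the first claim follows from Observation~\ref{obs:index}.

A vertex of $\sigma$ is a subspace $\Q^{J''}$, where an essential block is cut into a nonempty initial segment $J'$ and a nonempty final segment $J''$. A matrix $g\in G$ fixes this vertex if and only if $g_{ij}=0$ for all $i\in J'$ and $j\in J''$. So the stabilizer $G_\tau$ of a nonempty face $\tau$ of $\sigma$ is $B_\cJ$ or $\Gamma_\cJ$, where $\cJ$ arises from $\cI$ by making one cut for each vertex of $\tau$. By \eqref{eq:positive}, $\cJ$ is not a partition of $v$. Hence $G_\tau$ is of type $F_\infty$ by Lemma~\ref{lem:contraction}.

An arbitrary simplex has the form $u\tau=u\delta_M\tau$ with $u\in G^{(M)}$ for some $M$. Its stabilizer in $G^{(M)}$ is the conjugate of $G_\tau$ by $u\delta_M$, and contains its stabilizer in $G$ with finite index.
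\end{proof}

This is all we need for the lower bound on the finiteness length. For the upper bound we look at $\tilde H_{d-1}(Y)$. For dimension reasons it is the group of reduced $(d-1)$-cycles, and so it contains each $\tilde H_{d-1}(Y_M)$.

\begin{lem}
\label{lem:cycles}
There is an $M$ such that no finitely generated $\Z\Gamma_\cI$-submodule of $\tilde H_{d-1}(Y)$ contains $\tilde H_{d-1}(Y_M)$.
\end{lem}

\begin{proof}
The sphere in $Y$ provides a cycle $z\ne0$. Choose $M$ such that $z$ lies in $Y_M$.

Let $N$ be the direct factor of $U_\cI(\Q)$ that belongs to the essential blocks. It acts simply transitively on the $(d-1)$-simplices of $Y$, and the complementary factor acts trivially. Orient simplices by ordering their vertices by block and then by dimension. Via $u\mapsto u\sigma$ we regard $(d-1)$-chains as elements of $\Z N$. Then $N$ acts by left multiplication and diagonal matrices act by conjugation. For a subgroup $E\le N$, call a chain \emph{$E$-balanced} if its coefficients add up to zero on every coset $uE$. The $E$-balanced chains form a $\Z N$-submodule, which increases with $E$.

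Call $(i,j)$ a \emph{simple pair} if $i<j$ are consecutive elements of an essential block, and let $E_{ij}\cong\Q$ be the corresponding group of elementary matrices. It is the stabilizer in $N$ of the face of $\sigma$ that omits the cut between $i$ and $j$ (the empty face if $d=1$). A coset $uE_{ij}$ thus consists of all the $(d-1)$-simplices that contain a certain $(d-2)$-simplex. Hence every cycle is $E_{ij}$-balanced.

Now let $z_1,\ldots,z_s$ be cycles. Their supports are finite, so there is an $M'$ such that $K=N\cap U_\cI(\Z)^{(M')}$ contains all of them. Then each $z_l$ is $(E_{ij}\cap K)$-balanced for every simple pair. Let $t=\diag(\pm p^{a_i})\in D$. Summation by parts on each essential block gives
\[
0=a\cdot v=\sum_{(i,j)\text{ simple}}c_{ij}\,(a_i-a_j),
\]
where $c_{ij}$ is the sum of $v$ over the initial segment ending in $i$. By \eqref{eq:positive} all $c_{ij}$ are positive, so $a_i\ge a_j$ for some simple pair. Conjugation by $t$ acts on this $E_{ij}$ as multiplication by an integer, whence $t(E_{ij}\cap K)t^{-1}\le K$. It follows that each $t\cdot z_l$ is $K$-balanced. Since $\Gamma_\cI=U_\cI(R)D$, the whole $\Z\Gamma_\cI$-module generated by $z_1,\ldots,z_s$ consists of $K$-balanced chains.

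On the other hand $\delta_p\in B_\cI$, so the cycles $\delta_p^k\cdot z$ all lie in $Y_M$. For distinct $u,u'$ in the support of $z$, the matrices $\delta_p^k\,u^{-1}u'\,\delta_p^{-k}\ne1$ converge to $1$ in $\GL_{n+1}(\mathbb{R})$ as $k\to\infty$. Eventually they lie outside the discrete group $K$. So for large $k$ the support of $\delta_p^k\cdot z$ meets each coset $uK$ at most once, and this nonzero cycle is not $K$-balanced.
\end{proof}

The case $\cI=\{I\}$ of the next statement is the first part of the Main Theorem.

\begin{thm}
\label{thm:classical}
If $\cI$ is a partition of $v$ and $d=\ed(\cI)$, then $\Gamma_\cI$ is of type $F_{d-1}$ and not of type $\FP_d$.
\end{thm}

\begin{proof}
For the first claim we may assume that $d\ge2$. By Lemma~\ref{lem:action}, Theorem~\ref{thm:brown} applies with $k=d-1$ to both $B_\cI$ and $\Gamma_\cI$, with the same space $Y$ and the same filtration $(Y_M)$. The group $B_\cI$ is of type $F_{d-1}$ by Lemma~\ref{lem:contraction}. Hence so is $\Gamma_\cI$.

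For the second claim, attach free $\Gamma_\cI$-orbits of $d$-cells to $Y$ so as to obtain a $(d-1)$-connected complex $X$. Take $M$ from Lemma~\ref{lem:cycles} and filter $X$ by all cocompact invariant subcomplexes that contain $Y_M$. If $\Gamma_\cI$ were of type $\FP_d$, then by Theorem~\ref{thm:brown} all $(d-1)$-cycles of $Y_M$ would bound in one such subcomplex $X'$. They would thus lie in $\partial C_d(X')$, which is a finitely generated submodule of $\tilde H_{d-1}(Y)$. This contradicts the choice of $M$.
\end{proof}

\section{Bredon-finiteness properties}
\label{sec:bredon}

In view of Theorem~\ref{thm:centralizers}, it remains to find the finite subgroups of $\Gamma$ and their centralizers. The torsion elements of $T$ have diagonal entries $\pm1$. Such an element, with entries $-1$ exactly on $J^-\subseteq I$, belongs to $\Gamma$ if and only if $v^1(J^-)$ and $v^2(J^-)$ are even. A matrix $g$ commutes with it if and only if $g_{ij}=0$ whenever exactly one of $i,j$ lies in $J^-$. Centralizing several such elements corresponds to taking the coarsest common refinement of their partitions. This shows:

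\begin{obs}
\label{obs:diagonal}
The centralizers in $\Gamma$ of the finite subgroups of $D$ are precisely the groups $\Gamma_\cI$ with $\cI$ admissible.
\end{obs}

The general case reduces to the diagonal one by the usual averaging trick. Let $g\mapsto\bar g$ be the homomorphism $\Gamma\to D$ that keeps only the diagonal.

\begin{lem}
\label{lem:finite}
The group $\Gamma$ has finitely many conjugacy classes of finite subgroups. If $F\le\Gamma$ is finite, then $C_\Gamma(F)$ is isomorphic to a subgroup of finite index in $C_\Gamma(\bar F)$.
\end{lem}

\begin{proof}
The unitriangular group is torsion free, so $F\cong\bar F\le\{\pm1\}^{n+1}$. In particular $|F|$ divides $M=2^{n+1}$. The matrix
\[
u=\frac1{|F|}\sum_{f\in F}f\bar f^{-1}
\]
is upper unitriangular with entries in $M^{-1}R$, so it lies in $\Gamma^{(M)}$. Reindexing the sum shows that $gu=u\bar g$ for $g\in F$. Thus $F=u\bar Fu^{-1}$.

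The conjugacy class of $F$ in $\Gamma$ is therefore determined by $\bar F$ and the coset $\Gamma u\subseteq\Gamma^{(M)}$. By Observation~\ref{obs:index} there are finitely many possibilities. Moreover, $C_\Gamma(F)$ has finite index in $C_{\Gamma^{(M)}}(F)$. The latter is the conjugate of $C_\Gamma(\bar F)$ by $u\delta_M$, because $\delta_M$ centralizes $\bar F$.
\end{proof}

\begin{rem}
For odd $p$ the conjugating matrix cannot always be found in $\Gamma$, so \cite[Proposition~4.3]{witzel13} has to be read as a statement about conjugacy in a larger group. For example, if $v^1=(2,2)$ and $v^2=(2,-2)$, then $\Gamma$ contains the involution $\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$. Unlike the diagonal involutions, it is nontrivial modulo $2$.
\end{rem}

The second part of the Main Theorem follows.

\begin{thm}
The group $\Gamma$ is of type $\BFP_k$ if and only if $k<m$.
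\end{thm}

\begin{proof}
By Theorem~\ref{thm:centralizers}, Lemma~\ref{lem:finite} and Observation~\ref{obs:diagonal}, $\Gamma$ is of type $\BFP_k$ if and only if $\Gamma_\cI$ is of type $\FP_k$ for every admissible $\cI$. If $\cI$ is not a partition of $v$, this holds for all $k$ by Lemma~\ref{lem:contraction}. If it is a partition of $v$, then by Theorem~\ref{thm:classical} it holds exactly for $k<\ed(\cI)$. The least of these bounds is $m$.
\end{proof}

\end{document}
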